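\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{statement}{}[section]
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{corollary}[statement]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\HH{\mathbb H}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\ind{{\bf 1}}
\newcommand\qed{\hfill $\square$\par\medskip}
\newcommand\Capa{{\rm Cap}\,}
\newcommand\capa{{\rm cap}\,}
\renewcommand\Re{{\mathfrak R}{\rm e}\,}
\renewcommand\Im{{\mathfrak I}{\rm m}\,}
\let\phi=\varphi

\title{\bf Sets of contact points and approximation numbers of composition operators on the Dirichlet space}
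\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{For every sequence $(\alpha_n)$ decreasing to $0$, we characterize the compact sets $K \subseteq \partial\D$ that are the set of contact points of a symbol $\phi$ whose composition operator on the Dirichlet space ${\cal D}_\ast$ has approximation numbers $a_n(C_\phi) = O(\alpha_n)$. If $K$ has positive logarithmic capacity, the condition is $\sup_n \Gamma_n(K) \sum_{m \ge n} (m\alpha_m)^{-2} < \infty$, where $\Gamma_n(K)$ is the supremum of the sums of the rescaled capacities of $K$ in $n$ disjoint arcs. The symbol can always be taken univalent and in the disk algebra. We deduce a description of the compact contact sets of compact composition operators, and of those in $S_p({\cal D}_\ast)$ for every $p > 0$. We also show that $a_n(C_\phi) = O(\alpha_n)$ forces the contact set to have zero capacity if and only if $\sum (n\alpha_n)^{-2} = \infty$.}
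\medskip

\noindent{\bf MSC 2020.} Primary: 47B33 -- Secondary: 30C62; 30C85; 31A15; 47B06; 47B10.
\medskip

\noindent{\bf Key-words.} approximation numbers -- composition operator -- contact points -- Dirichlet space -- logarithmic capacity -- quasiconformal map -- Schatten classes

\section{Introduction, notation and background}

\subsection{Introduction}

Let $\phi$ be a non-constant analytic self-map of the unit disk $\D$ with $\phi(0) = 0$. We call $\phi$ a \emph{symbol} if $C_\phi f = f \circ \phi$ defines a bounded operator on the Dirichlet space ${\cal D}_\ast$. This is the space of analytic functions on $\D$ with $f(0) = 0$ and
\[
\|f\|^2 = \int_\D |f'|^2 \, dA < \infty .
\]
With $\phi^\ast$ denoting the radial limit, the set of contact points of $\phi$ with the unit circle $\T$ is
\[
E_\phi = \{\zeta \in \T \,;\ |\phi^\ast(\zeta)| = 1\}.
\]
The problem we study is how the degree of compactness of $C_\phi$, measured by its approximation numbers $a_n(C_\phi)$, constrains this set.

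E. A. Gallardo-Guti\'errez and M. J. Gonz\'alez \cite{GG} proved that the logarithmic capacity $\Capa E_\phi$ vanishes when $C_\phi$ is Hilbert-Schmidt. Conversely, O.~El-Fallah, K.~Kellay, M.~Shabankhah and H.~Youssfi \cite{EKSY} showed that every compact set of zero capacity arises in this way. P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza obtained the same sets with $a_n(C_\phi) = O(\e^{-b\sqrt n})$ (\cite{LLQR}, Theorem~4.1), and then found the best possible rate:

\begin{theorem}[\cite{LLQR2}, Theorems 4.1 and 2.2] \label{known}
If $K \subseteq \T$ is compact, $\Capa K = 0$ and $\eps_n \to 0^+$, there is a symbol $\phi$ in the disk algebra $A(\D)$ with $E_\phi = K$ and $a_n(C_\phi) = O(\e^{-n\eps_n})$. On the other hand, $[a_n(C_\phi)]^{1/n} \to 1$ for every symbol with $\|\phi\|_\infty = 1$.
\end{theorem}

Much less is known for sets of positive capacity. Some of them are contact sets of compact operators \cite{GG}. H.~Benazzouz, O.~El-Fallah, K.~Kellay and H.~Mahzouli proved that such contact sets have Hausdorff dimension $0$ (\cite{BEKM}, Section~4). We know of no earlier characterization, either for compactness or for any Schatten class $S_p$ with $p > 2$.
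\medskip

We solve the problem for all compact sets and all rates of decay. Let $c_K(I)$ be the capacity (the reciprocal of the least energy) of $K \cap I$, once the arc $I$ has been rescaled to $(0,1)$. Let $\Gamma_n(K)$ be the supremum of $\sum_j c_K(I_j)$ over families of at most $n$ disjoint arcs. Our main result (Theorem~\ref{main}) says that, if $\Capa K > 0$ and $\alpha_n \downarrow 0$, a symbol with $E_\phi = K$ and $a_n(C_\phi) = O(\alpha_n)$ exists if and only if
\begin{equation} \label{cond}
\sup_{n \ge 1} \ \Gamma_n(K) \sum_{m \ge n} \frac{1}{m^2 \alpha_m^2} < \infty .
\end{equation}
Here, as well as in Theorem~\ref{known}, the symbol can be taken univalent and in $A(\D)$.

The necessity of \eqref{cond} is proved in Section~\ref{sec approx} (Theorem~\ref{lower}). Section~\ref{sec contact} contains the main theorem and its applications. A compact set $K$ is the contact set of a compact composition operator if and only if $c_K(I) \to 0$ as $|I| \to 0$, and of one in $S_p$ if and only if $\sum [\Gamma_n(K)/n]^{p/2} < \infty$ (Corollary~\ref{Schatten}). The Hilbert-Schmidt hypothesis of \cite{GG} can be weakened to $\sum [n\, a_n(C_\phi)]^{-2} = \infty$, and this condition is sharp (Corollary~\ref{threshold}). The sufficiency of \eqref{cond} is proved in Section~\ref{sec construction}, by embedding the disk quasiconformally in a thin neighbourhood of a binary tree.

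\subsection{Notation and background}

We write $dA = dx\,dy/\pi$, $d\lambda = (1-|z|^2)^{-2} dA$, and $\HH$ for the upper half-plane. The hyperbolic distance $d$ comes from the metric $|dz|/(1-|z|^2)$. Hyperbolic disks are denoted by $\Delta(z,r)$ and Euclidean ones by $D(z,r)$. The notation $a \lesssim b$ means $a \le Cb$ for some constant $C$, and $a \approx b$ means $a \lesssim b \lesssim a$.

Let $n_\phi(w)$ be the number of preimages of $w$ under $\phi$. Differentiation is unitary from ${\cal D}_\ast$ onto the Bergman space ${\mathfrak B}^2$, and $\|C_\phi f\|^2 = \int |f'|^2 n_\phi \, dA$. The min-max principle therefore gives, with $V$ running over closed subspaces of ${\mathfrak B}^2$ and $f$ over the unit vectors of $V$:
\begin{equation} \label{minmax}
a_n(C_\phi)^2 = \sup_{\dim V = n} \inf_{f} \int_\D |f|^2 n_\phi \, dA = \inf_{{\rm codim}\, V < n} \sup_{f} \int_\D |f|^2 n_\phi \, dA .
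\end{equation}
The operator $C_\phi$ is in $S_p({\cal D}_\ast)$ when $\sum a_n(C_\phi)^p < \infty$.

The (Hastings-Luecking) \emph{windows} of generation $p \ge 0$ are the $2^p$ sets
\[
\{1 - 2^{-p} \le |z| < 1 - 2^{-p-1}, \ \ 2\pi j\, 2^{-p} \le \arg z < 2\pi (j+1) 2^{-p}\}.
\]
The windows partition $\D$ and have bounded hyperbolic diameters. The number of them meeting $\Delta(z,r)$ is bounded in terms of $r$ alone. For a window $Q$, we put
\[
\tau(Q) = \int_Q n_\phi \, d\lambda, \qquad \tau_n = \inf \big\{t \ge 0 \,;\ \#\{Q \,;\ \tau(Q) > t\} < n \big\}.
\]
Thus $(\tau_n)$ is the non-increasing rearrangement of the numbers $\tau(Q)$.

\subsubsection{Logarithmic capacity}

Let $\kappa(z,t) = \log (\e/|z-t|)$; note that $\kappa \ge 1$ on $[0,1]^2$. A positive measure $\mu$ on $[0,1]$ has potential $U^\mu(z) = \int \kappa(z,t) \, d\mu(t)$ and energy ${\cal E}(\mu) = \int U^\mu d\mu$. For a Borel set $E \subseteq [0,1]$, let
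\[
\capa E = \sup\nolimits_\mu \, 1/{\cal E}(\mu) \in [0,1],
\]
where $\mu$ runs over the probability measures with compact support in $E$. This vanishes exactly when $\Capa E = 0$. The following facts are immediate from the definition.
\smallskip

(C1) $\capa (E \cup E') \le \capa E + \capa E'$.

(C2) If $T \colon E \to [0,1]$ is bi-Lipschitz and $|Tx - Ty| \le L|x-y|$ with $L \ge 1$, then $\capa T(E) \le (1 + \log L) \, \capa E$.

(C3) If $\mu$ is carried by $E$, then $\mu(E) \le (\capa E) \sup_E U^\mu$.
\smallskip

We use freely the maximum principle for potentials, Frostman's theorem, the continuity of capacity along decreasing compact sets, and the fact that measures of finite energy do not charge sets of zero capacity (\cite{Ran}, Chapters 3 and 5). We need two further results on a non-empty compact set $E \subseteq [0,1]$.
\smallskip

\emph{Evans' theorem} (\cite{Ran}, Theorem 5.5.6). If $\capa E = 0$, some probability measure on $E$ has infinite potential at every point of $E$.

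\emph{Kellogg's theorem} (\cite{Ran}, Theorems 3.8.2, 4.2.4 and 4.2.5). The set $Z$ of points of $E$ at which $E$ is thin is an $F_\sigma$ of zero capacity. A subharmonic function on $\C$ that vanishes on $E$ outside some $F_\sigma$ of zero capacity vanishes on all of $E \setminus Z$.
\medskip

For a compact set $K \subseteq \T$ and an open arc $I = \{\e^{i(a + \ell s)} ;\ 0 < s < 1\}$ of length $|I| = \ell \le 2\pi$, we define
\begin{equation}
c_K(I) = \capa \{s \in (0,1) \,;\ \e^{i(a+\ell s)} \in K\}, \qquad \Gamma_n(K) = \sup \sum_j c_K(I_j),
\end{equation}
the supremum being over all families of at most $n$ pairwise disjoint open arcs. We define $c_E(I)$ similarly for $E \subseteq \R$ and an interval $I$; the endpoints of $I$ play no role.

The sequence $\Gamma_n(K)$ is non-decreasing. Discarding the smallest term of a sum shows that $\Gamma_n(K)/n$ is non-increasing. All the $\Gamma_n(K)$ vanish if $\Capa K = 0$, and all are positive otherwise. By (C1) and (C2), $c_K(I) \le c_K(I') + c_K(I'')$ when $I$ is cut into two arcs $I'$ and $I''$.

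\subsubsection{Quasiconformal maps}

We use the following facts (\cite{Ahl}, Chapters III and V). Let $\omega$ be a measurable function vanishing off $\D$, with $|\omega| \le k_0 < 1$.

There is a quasiconformal homeomorphism $\Psi$ of $\D$ with $\Psi_{\bar z} = \omega \Psi_z$, and it extends to a homeomorphism of $\overline\D$. Both $\Psi$ and $\Psi^{-1}$ send sets of hyperbolic diameter at most $r$ to sets of hyperbolic diameter at most $C(k_0,r)$.

There is also a quasiconformal homeomorphism $f$ of $\C$, the \emph{principal solution}, with $f_{\bar z} = \omega f_z$ and $f(z) = z + O(1/z)$ at infinity. It satisfies $\|f_z - 1\|_{L^2(\C)} = \|f_{\bar z}\|_{L^2(\C)}$. For fixed $k_0$, these principal solutions form a compact family of homeomorphisms.

Finally, two quasiconformal maps with the same coefficient $\omega$ on a domain differ there by post-composition with a conformal map.

\section{Approximation numbers of composition operators} \label{sec approx}

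The contact set restricts the approximation numbers in the following way.

\begin{theorem} \label{lower}
There is an absolute constant $C$ such that, for every symbol $\phi$, every compact set $K \subseteq E_\phi$ and every $n \ge 1$ (with $1/\infty = 0$):
\[
\Gamma_n(K) \le C \bigg( \sum_{m \ge n} \frac{1}{m^2 \, a_m(C_\phi)^2} \bigg)^{-1}.
\]
In particular, $\Gamma_n(K)/n \le C \, a_n(C_\phi)^2$.
\end{theorem}

We begin by comparing $a_n(C_\phi)^2$ with $\tau_n$. For regular rates of decay, the next lemma is contained in a theorem of O.~El-Fallah and M.~El~Ibbaoui (\cite{EE}, Theorem~A). We need its first part with no regularity assumption, and we prove both parts. Schur's test was used for a similar purpose in \cite{LQR}.

\begin{lemma} \label{windows}
1) There are absolute constants $N \in \mathbb N$ and $C$ such that $\tau_{Nn} \le C a_n(C_\phi)^2$ for every symbol $\phi$ and every $n$.

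2) Let $\beta_n \downarrow 0$, with $n^2\beta_n$ non-decreasing. If $\tau_n = O(\beta_n)$, then $a_n(C_\phi)^2 = O(\beta_n)$.
\end{lemma}

\noindent{\bf Proof.} 1) Let $k_w(z) = (1-|w|^2)/(1-\bar w z)^2$ be the normalized Bergman kernel, and
\[
T(z,w) = (1-|z|^2)\, |k_w(z)| = |\langle k_w, k_z \rangle| = \cosh^{-2} d(z,w).
\]
Let $T(Q,Q')$ be the supremum of $T$ on $Q \times Q'$. Fix $Q$ of generation $p$. For an integer $i \ge 0$, consider the windows $Q'$ of generation $q$ whose angular distance to $Q$ is between $i$ and $i+1$ times $2^{-\min(p,q)}$. There are $O(\max(1,2^{q-p}))$ of them, and they satisfy $T(Q,Q') \lesssim 2^{-|p-q|}(1+i)^{-2}$. Hence
\[
\sum_{q \ge 0} \ \sum_{Q' \text{ of generation } q} T(Q,Q')^{3/4}\, 2^{-q/2} \lesssim 2^{-p/2} \sum_{q \ge 0} 2^{-|p-q|/4} \lesssim 2^{-p/2}.
\]
By Schur's test, the matrix $\big(T(Q,Q')^{3/4}\big)$ has a finite norm $C_0$ on $\ell^2$.

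Let $c_0 \in (0,1)$ be a lower bound for $T(z,w)$ when $z$ and $w$ lie in the same window. Choose $\eta > 0$ with $C_0 \eta^{1/4} \le c_0/2$. Choose then $N$ such that, for each $Q$, at most $N$ windows $Q'$ satisfy $T(Q,Q') > \eta$.

If $0 < t < \tau_{Nn}$, we can select windows $Q_1, \ldots, Q_n$ with $\tau(Q_i) > t$ and $T(Q_i,Q_j) \le \eta$ for $i \ne j$. The matrix $M$ with these off-diagonal entries and zero diagonal has norm at most $c_0/2$. Take $w_j \in Q_j$, $f = \sum x_j k_{w_j}$ and $\xi = (|x_j|)_j$. Then $\|f\|_{{\mathfrak B}^2}^2 \le 2\|\xi\|_2^2$, and $(1-|z|^2)|f(z)| \ge c_0\xi_i - (M\xi)_i$ on $Q_i$. Therefore
\[
\Big( \int |f|^2 n_\phi \, dA \Big)^{1/2} \ge \sqrt t \, \big(c_0 \|\xi\|_2 - \|M\xi\|_2\big) \ge \frac{c_0\sqrt t}{2} \, \|\xi\|_2 ,
\]
and \eqref{minmax} gives $a_n(C_\phi)^2 \ge c_0^2 \, t/8$.
\smallskip

2) Cover each window $Q$ by a bounded number of disks $D_z = D(z, (1-|z|)/8)$ with $z \in Q$. The disks $D'_z = D(z,(1-|z|)/2)$ have bounded overlap. If $f$ vanishes to order $k \ge 0$ at $z$, then Schwarz's lemma in $D(z,(1-|z|)/4)$ and the mean value inequality give
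\[
\sup_{w \in D_z} (1-|w|^2)^2 |f(w)|^2 \lesssim 4^{-k} \int_{D'_z} |f|^2 \, dA .
\]
Choose distinct windows $Q_1, \ldots, Q_n$ with $\tau(Q_j) = \tau_j$; all the others have $\tau(Q) \le \tau_n$. Require $f$ to vanish to order $k_j = \lceil \log_2 (n/j) \rceil$ at each centre chosen in $Q_j$. These are $O(n)$ linear conditions. Since $4^{-k_j}\tau_j \lesssim (j/n)^2 \beta_j \le \beta_n$, such an $f$ satisfies $\int |f|^2 n_\phi \, dA \lesssim \beta_n \|f\|_{{\mathfrak B}^2}^2$. Thus $a_{N'n}(C_\phi)^2 \lesssim \beta_n \le N'^2 \beta_{N'n}$ for a fixed integer $N'$, and the result follows. \qed

We also need a local form of Beurling's capacitary inequality.

\begin{lemma} \label{trace}
Let $u \colon [0,1] \times (0,1] \to [0,1]$ be Lipschitz on compact sets, with $u(\cdot,1) = 0$. Suppose that $\lim_{y \to 0} u(s,y) = 1$ for every $s$ in a Borel set $E$. Then $\capa E \le 4 \iint |\nabla u|^2 \, ds \, dy$.
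\end{lemma}

\noindent{\bf Proof.} Write $u(s,y) = \sum_{k \ge 0} u_k(y) \cos \pi k s$. As $u_k(1) = 0$, we have $u_0(y)^2 \le \int_y^1 u_0'^2$ and $k \, u_k(y)^2 \le \int_y^1 (u_k'^2 + k^2 u_k^2)$. By Parseval's identity,
\[
u_0(y)^2 + \sum_{k \ge 1} k \, u_k(y)^2 \le 2 \iint |\nabla u|^2 .
\]
If $\nu$ is a probability measure on $E$, then
\[
\sum_{k \ge 1} \frac1k \, \Big| \int \e^{i\pi k s} d\nu(s) \Big|^2 = \iint \log \frac{1}{|\e^{i\pi s} - \e^{i\pi t}|} \, d\nu(s) \, d\nu(t) \le {\cal E}(\nu).
\]
The Cauchy-Schwarz inequality and ${\cal E}(\nu) \ge 1$ give $\big(\int u(s,y) \, d\nu(s)\big)^2 \le 4 \, {\cal E}(\nu) \iint |\nabla u|^2$. It remains to let $y \to 0$. \qed

\noindent{\bf Proof of Theorem~\ref{lower}.} Write $a_m = a_m(C_\phi)$. Let $I_j$ be at most $n$ disjoint arcs. To the arc $\{\e^{i(a+\ell s)}\}$ we attach the conformal map $s + iy \mapsto \e^{i(a + \ell(s+iy))}$ of the open unit square. The images $S_j$ of the square are disjoint. The side $y = 1$ is sent to an arc $I_j^\ast \subseteq \D$ of hyperbolic length $\ell/(2\sinh \ell) \le 1/2$. By the Schwarz-Pick lemma, $\phi(I_j^\ast)$ has hyperbolic diameter at most $1/2$.

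Let the integer $N_0$ bound the number of windows at distance at most $1$ from a given one. Put $B = 2N_0$ and $m_k = N B^{k+1} n$. We define increasing families ${\cal F}_k$ of windows, for $k \ge 0$. The family ${\cal F}_k$ consists of the windows with $\tau(Q) > \tau_{m_k}$, together with:

-- for $k = 0$, the windows meeting some $\phi(I_j^\ast)$;

-- for $k \ge 1$, the windows at distance at most $1$ from a member of ${\cal F}_{k-1}$.

\noindent By induction, $\#{\cal F}_k \le 2m_k$.

Let $X_k$ be the union of ${\cal F}_k$, and $\psi_k(w) = \min(1, d(w,X_k))$. Almost everywhere, $|\nabla\psi_k| \le (1-|w|^2)^{-1}$, and $\nabla \psi_k = 0$ outside $X_{k+1} \setminus X_k$. By Lemma~\ref{windows},
\[
\int |\nabla\psi_k|^2 n_\phi \, dA \le 2 m_{k+1} \tau_{m_k} \lesssim e_k, \qquad \text{where } e_k = B^k n \, a_{B^{k+1}n}^2 .
\]
Fix $L$ and set $\psi = \big(\sum_{k \le L} \psi_k/e_k\big) \big/ \big(\sum_{k \le L} 1/e_k\big)$. The gradients of the $\psi_k$ are carried by disjoint sets, so
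\[
\int_\D |\nabla(\psi \circ \phi)|^2 dA = \int_\D |\nabla\psi|^2 n_\phi \, dA \lesssim \Big( \sum_{k \le L} 1/e_k \Big)^{-1}.
\]
The function $\psi \circ \phi$ vanishes on each $I_j^\ast$. It tends to $1$ along each radius ending on $K$, because $\psi = 1$ near $\T$. Lemma~\ref{trace} and the conformal invariance of the Dirichlet integral give $c_K(I_j) \lesssim \int_{S_j} |\nabla(\psi\circ\phi)|^2 dA$. Summing over $j$ and letting $L \to \infty$, we obtain $\Gamma_n(K) \lesssim (\sum_k 1/e_k)^{-1}$. We conclude by noting that
\[
\sum_{B^k n \le m < B^{k+1} n} \frac{1}{m^2 a_m^2} \le \frac{2}{e_k} \qquad \text{and} \qquad \sum_{m \ge n} \frac{1}{m^2 a_m^2} \ge \frac{1}{n \, a_n^2} \, .
\]
\qed

\section{Sets of contact points} \label{sec contact}

\subsection{Characterization}

The restrictions given by Theorems~\ref{known} and \ref{lower} are the only ones.

\begin{theorem} \label{main}
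Let $K \subseteq \T$ be a non-empty compact set, and let $(\alpha_n)_{n \ge 1}$ be a non-increasing sequence of positive numbers tending to $0$. The following are equivalent:
\smallskip

1) there is a symbol $\phi$ with $K \subseteq E_\phi$ and $a_n(C_\phi) = O(\alpha_n)$;
\smallskip

2) there is a univalent symbol $\phi \in A(\D)$ with $E_\phi = K$ and $a_n(C_\phi) = O(\alpha_n)$;
\smallskip

3) either $\Capa K = 0$ and $\alpha_n^{1/n} \to 1$, or $\Capa K > 0$ and
\[
\sup_{n \ge 1} \ \Gamma_n(K) \sum_{m \ge n} \frac{1}{m^2\alpha_m^2} < \infty .
\]
In 2), one can take $\phi = 1$ on $K$ if $\Capa K = 0$, and $\phi$ injective on $\overline\D$ if $\Capa K > 0$.
\end{theorem}

\noindent{\bf Proof.} Clearly 2) implies 1), and 1) implies 3) by Theorems~\ref{known} and \ref{lower}. For $\Capa K > 0$, the implication from 3) to 2) is Theorem~\ref{construction} below.

Suppose then that $\Capa K = 0$ and $\alpha_n^{1/n} \to 1$. As in \cite{LLQR} and \cite{LLQR2}, we compose a peak function with a cusp map; we only have to make the peak function univalent. Take a M\"obius map from $\HH$ onto $\D$ under which $K$ corresponds to a set $E \subseteq (0,1)$, and let $\mu$ be given by Evans' theorem. On $\HH$, the function $\Lambda(z) = \int \log(z-t) \, d\mu(t)$ satisfies $0 < \Im \Lambda < \pi$ and $\Im \Lambda' < 0$. Integrating $\Lambda'$ along segments shows that $\Lambda$ is injective. Hence $\e^\Lambda$ is a univalent self-map of $\HH$. It extends continuously to $\overline\HH \cup \{\infty\}$ and vanishes exactly on $E$. Returning to the disk, we get a univalent self-map $q \in A(\D)$ with $q^{-1}(1) = K$.

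Since $\alpha_n^{1/n} \to 1$, the non-decreasing function $\Phi(r) = \sup_n \alpha_n^{-2} \sum_{k \ge n} k \, r^{2k-2}$ is finite on $[0,1)$. Choose a positive continuous function $\theta$ on $[-1/2,1)$ with $\theta(x) \le (1-|x|)/2$ and $\theta(x) \, \Phi\big((1+|x|)/2\big) \le 1$. The Jordan domain
\[
V = \{x+iy \,;\ -1/2 < x < 1, \ |y| < \theta(x)\}
\]
satisfies $\overline V \cap \T = \{1\}$ and $\int_V \Phi(|w|) \, dA \le 1$. Let $\chi \colon \D \to V$ be the Riemann map with $\chi(q(0)) = 0$ and $\chi(1) = 1$. Then $\phi = \chi \circ q$ is a univalent symbol in $A(\D)$, with $E_\phi = \phi^{-1}(1) = K$. Using the orthonormal basis $(z^k/\sqrt k)$ of ${\cal D}_\ast$, we get
\[
a_n(C_\phi)^2 \le \sum_{k \ge n} \frac{\|\phi^k\|^2}{k} \le \int_V \sum_{k \ge n} k \, |w|^{2k-2} \, dA(w) \le \alpha_n^2 .
\]
\qed

\noindent{\bf Remarks.} 1) When $\Capa K > 0$, no symbol equals $1$ on $K$ (\cite{LLQR}, Theorem~2.1). The method of peak functions is therefore confined to sets of zero capacity.

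2) We claim no novelty for the map $q$. C.~Bishop \cite{Bis} proved a general interpolation theorem for conformal maps on compact sets of zero capacity.

\subsection{Applications}

\begin{corollary} \label{Schatten}
A non-empty compact set $K \subseteq \T$ is the contact set of a symbol $\phi$:
\smallskip

1) with $C_\phi$ compact if and only if $c_K(I) \to 0$ as $|I| \to 0$;
\smallskip

2) with $C_\phi \in S_p({\cal D}_\ast)$, where $0 < p < \infty$, if and only if $\sum_n [\Gamma_n(K)/n]^{p/2} < \infty$;
\smallskip

3) with $a_n(C_\phi) = O(n^{-s})$, where $0 < s < 1/2$, if and only if $\Gamma_n(K) = O(n^{1-2s})$.
\smallskip

\noindent In each case, $\phi$ can be taken univalent and in $A(\D)$. For $p \le 2$, the condition in 2) means that $\Capa K = 0$.
\end{corollary}

\noindent{\bf Proof.} Put $\gamma_n = \Gamma_n(K)/n$. We first show that the condition in 1) is equivalent to $\gamma_n \to 0$. One direction follows from $\Gamma_n(K) \le 2\pi/\delta + n \sup_{|I| < \delta} c_K(I)$.

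For the other, suppose that $|I_j| \to 0$ and $c_K(I_j) \ge 3\eps$. We may assume that the $I_j$ converge to a point $\zeta$. Remove from $I_j$ a very small closed arc centred at $\zeta$. By (C1) and (C2), one of the at most two remaining arcs, say $I'_j$, has $c_K(I'_j) \ge \eps$. The $I'_j$ converge to $\zeta$ and each is at a positive distance from $\zeta$. So infinitely many of them are pairwise disjoint, and $\gamma_n \ge \eps$ for all $n$.

Theorem~\ref{lower} now gives the necessity of the three conditions. Theorem~\ref{main} gives their sufficiency when $\Capa K = 0$, and also the sufficiency in 3).

Let $\Capa K > 0$. Then $\gamma_n \ge \gamma_1/n$, so the condition in 2) forces $p > 2$. Fix $\theta \in (0,1)$, with $\theta > 2/p$ in case 2), and set
\[
\alpha_n^2 = \max_{m \le n} \, (m/n)^\theta \gamma_m \ge \gamma_n .
\]
This sequence is non-increasing and tends to $0$. As $n^\theta\alpha_n^2$ is non-decreasing, we have $\sum_{m \ge n} (m\alpha_m)^{-2} \lesssim 1/(n\alpha_n^2) \le 1/\Gamma_n(K)$. Theorem~\ref{main} applies and gives 1). In case 2), let $r = \theta p/2 > 1$. Since $\gamma_n$ is non-increasing, $\alpha_n^p \lesssim n^{-r} \sum_{j \le n} j^{r-1} \gamma_j^{p/2}$. Hence $\sum \alpha_n^p \lesssim \sum \gamma_j^{p/2} < \infty$. \qed

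The numbers $\Gamma_n$ can be computed for Cantor sets. Let $\log 3 \le L_0 \le L_1 \le \cdots$. Start from a closed arc of length $1$, of generation $0$. Replace each arc of generation $j$ by its two extreme subarcs of relative length $\e^{-L_j}$, and let $K_L$ be the limit set.

\begin{proposition} \label{Cantor}
With absolute constants, $\Gamma_{2^k}(K_L) \approx \big( \sum_{j \ge k} 2^{-j} L_j \big)^{-1}$.
\end{proposition}

\noindent{\bf Proof.} Write $K = K_L$. Let $J$ be an arc of generation $k$, rescaled to $[0,1]$. If the last arc containing two points $x,y$ of $K \cap J$ is of generation $j$, then $\kappa(x,y) \approx 1 + L_k + \cdots + L_{j-1}$. So a probability measure $\nu$ on this set satisfies
\[
{\cal E}(\nu) \approx 1 + \sum_{j \ge k} L_j \sum_{J' \text{ of generation } j+1} \nu(J')^2 .
\]
The right-hand side is least for the equidistributed measure. Hence $c_K(J) \approx d_k$, where $d_k = (\sum_{i \ge 0} 2^{-i} L_{k+i})^{-1}$ is non-increasing. In particular, $\Gamma_{2^k}(K) \gtrsim 2^k d_k$.

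Next, let $I \subseteq J$ be an arc with $c_K(I) > 0$, and let $J'$ be the last arc of the construction containing $K \cap I$. Then $I$ contains the central gap of $J'$, so $|I| \ge |J'|/3$. By (C2), $c_K(I) \lesssim c_K(J') \lesssim d_k$. Now cut any $2^k$ disjoint arcs at the endpoints of the arcs of generation $k$. This produces at most $3 \cdot 2^k$ arcs, each with $c_K \lesssim d_k$. Thus $\Gamma_{2^k}(K) \lesssim 2^k d_k$. \qed

\begin{corollary} \label{threshold}
Let $\alpha_n \downarrow 0$. There is a symbol $\phi$ with $a_n(C_\phi) = O(\alpha_n)$ and $\Capa E_\phi > 0$ if and only if $\sum_n (n\alpha_n)^{-2} < \infty$.
\end{corollary}

\noindent{\bf Proof.} The condition is necessary by Theorem~\ref{lower}, applied to a compact subset of $E_\phi$ of positive capacity. If it holds, take $L_j = 2\alpha_1^2/\alpha_{2^j}^2$. Then $\sum 2^{-j}L_j < \infty$, so $\Capa K_L > 0$. Moreover $\sum_{m \ge 2^k} (m\alpha_m)^{-2} \lesssim \sum_{j \ge k} 2^{-j}L_j$, so $K_L$ satisfies \eqref{cond}. \qed

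\noindent{\bf Remarks.} 1) The estimate $a_n(C_\phi) = O\big((\log n)^b/\sqrt n\big)$ thus forces $\Capa E_\phi = 0$ exactly when $b \le 1/2$.

2) Take $L_j = 2^{1+\theta j}$ with $0 < \theta < 1$. Then $\Gamma_n(K_L) \approx n^{1-\theta}$. Every symbol with contact set $K_L$ has $a_n(C_\phi) \gtrsim n^{-\theta/2}$, and this rate is attained.

3) The set of the previous remark has Hausdorff dimension $0$. Place rescaled copies of it in disjoint arcs shrinking to a point, and add that point. The resulting compact set still has dimension $0$, but it fails condition 1) of Corollary~\ref{Schatten}. So the necessary condition of \cite{BEKM} is not sufficient.

\section{Construction of the symbol} \label{sec construction}

\begin{theorem} \label{construction}
Let $K \subseteq \T$ be compact with $\Capa K > 0$, and let $\alpha_n \downarrow 0$ satisfy \eqref{cond}. Then there is a symbol $\phi \in A(\D)$, injective on $\overline\D$, such that $E_\phi = K$ and $a_n(C_\phi) = O(\alpha_n)$.
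\end{theorem}

These hypotheses are in force throughout the section. We write $\Gamma_n = \Gamma_n(K)$, and constants may depend on $K$ and $(\alpha_n)$.

We first regularize the rate. By \eqref{cond}, $m\alpha_m \to \infty$, so
\[
\beta_n = n^{-2} \min_{m \ge n} m^2\alpha_m^2
\]
is positive. Clearly $\beta_n \le \alpha_n^2$ and $n^2\beta_n$ is non-decreasing. Moreover $\beta_n = \min\big(\alpha_n^2, (1+1/n)^2\beta_{n+1}\big) \ge \beta_{n+1}$. From $(l\alpha_l)^{-2} \le 2\sum_{j \ge l} j^{-3}\alpha_j^{-2}$ we get
\[
\sum_{m \ge n} \frac{1}{m^2\beta_m} \le 2 \sum_{m \ge n} \sum_{j \ge m} \frac{1}{j^3\alpha_j^2} \le 2 \sum_{j \ge n} \frac{1}{j^2\alpha_j^2} \lesssim \frac{1}{\Gamma_n} \, .
\]
Set $b_k = \beta_{2^k}$ and $R_k = \sum_{l \ge k} 1/(2^l b_l)$. Then
\begin{equation} \label{data}
\frac{b_k}{4} \le b_{k+1} \le b_k, \qquad \Gamma_{2^k} \lesssim \frac{1}{R_k}, \qquad R_k \downarrow 0, \qquad 2^k R_k = \sum_{i \ge 0} \frac{2^{-i}}{b_{k+i}} \uparrow \infty .
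\end{equation}
In particular $\Gamma_n = o(n)$. By the elementary equivalence that opens the proof of Corollary~\ref{Schatten},
\begin{equation} \label{vanishing}
c_K(I) \to 0 \quad \text{as } |I| \to 0 .
\end{equation}

We shall construct a quasiconformal map and then correct it. This is a standard device; see \cite{Bis} for quasiconformal methods on sets of zero capacity.

\begin{proposition} \label{qc}
There is a continuous injection $\Theta \colon \overline\D \to \overline\D$, quasiconformal in $\D$, with $\Theta^{-1}(\T) = K$ and with the following property. For some constants $r_0$ and $C$, the domain $\Theta(\D)$ is covered by Borel sets $P_v \subseteq \Delta(z_v,r_0)$, where $\inf_{u \ne v} d(z_u,z_v) > 0$ and
\[
\#\{v \,;\ \lambda(P_v) > C b_k\} \le C \, 2^k, \qquad k \ge 0 .
\]
\end{proposition}

The correction will multiply these areas by at most a constant, because it is conformal off $\Theta(\D)$. This is a local, non-sharp form of a known area estimate (see \cite{EH}).

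\begin{lemma} \label{area}
Let $V \subseteq \D$ be a Borel set. Let $\Psi$ be a quasiconformal homeomorphism of $\D$ with $\Psi_{\bar z} = \omega\Psi_z$, where $|\omega| \le k_0 \ind_V$ and $k_0 < 1$. Then, for $z \in \D$ and $r > 0$,
\[
\lambda\big(\Psi(V \cap \Delta(z,r))\big) \le C(k_0,r) \, \lambda\big(V \cap \Delta(z,r+1)\big).
\]
\end{lemma}

\noindent{\bf Proof.} Composing with automorphisms, we may assume that $z = \Psi(z) = 0$. Put $\Delta = \Delta(0,r)$, $\Delta' = \Delta(0,r+1)$ and $V' = V \cap \Delta'$. Let $f$ be the principal solution for the coefficient $\omega\ind_{\Delta'}$. Then
\[
\|f_z\|_{L^2(V')} \le A(V')^{1/2} + \|f_{\bar z}\|_{L^2(\C)} \le A(V')^{1/2} + k_0 \|f_z\|_{L^2(V')} ,
\]
so $A(f(V')) \le (1-k_0)^{-2} A(V')$. The map $\Psi \circ f^{-1}$ is analytic and bounded by $1$ on $f(\Delta')$. By compactness, the distance from $f(\Delta)$ to $\C \setminus f(\Delta')$ is at least some $\delta(k_0,r) > 0$. Hence $|(\Psi \circ f^{-1})'| \le 1/\delta$ on $f(\Delta)$, and $A(\Psi(V \cap \Delta)) \lesssim A(V')$. Finally, $A$ and $\lambda$ are comparable on $\Delta'$ and on $\Psi(\Delta)$, with constants depending only on $k_0$ and $r$. \qed

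\noindent{\bf Proof of Theorem~\ref{construction}.} Assume Proposition~\ref{qc}, and let $V = \Theta(\D)$. Let $\Psi$ be a quasiconformal homeomorphism of $\D$ whose coefficient is that of $\Theta^{-1}$ on $V$ and $0$ elsewhere, normalized by $\Psi(\Theta(0)) = 0$. Then $\phi = \Psi \circ \Theta$ is conformal in $\D$, continuous and injective on $\overline\D$, and $E_\phi = K$.

For each window $Q$, the set $\Psi^{-1}(Q)$ lies in a disk $\Delta(z_Q,r)$, with $r$ fixed. Only a bounded number of the $P_v$ meet $\Delta(z_Q,r+1)$. So, if $\tau(Q) > 0$, Lemma~\ref{area} gives
\[
\tau(Q) = \lambda(Q \cap \Psi(V)) \lesssim \lambda(P_{v(Q)})
\]
for one of them, say $P_{v(Q)}$. The window $Q$ is at bounded distance from $\Psi(z_{v(Q)})$, so each $v$ comes from a bounded number of windows. Thus the $\tau(Q)$ are bounded and $\#\{Q \,;\ \tau(Q) > C'b_k\} \le C'2^k$ for all $k$. Since $n^2 \beta_n$ is non-decreasing, this gives $\tau_n = O(\beta_n)$. By Lemma~\ref{windows}, $a_n(C_\phi)^2 \lesssim \beta_n \le \alpha_n^2$. \qed

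The proof of Proposition~\ref{qc} rests on two lemmas. The first provides coordinates in which local capacities control ratios of lengths. The map $F$ below is a variant of the classical comb maps (see \cite{EY}).

\begin{lemma} \label{comb}
There are a continuous function $h \colon [0,\pi] \to [0,\infty)$, vanishing on no interval, and a conformal map $F$ of $\D$ onto
\[
\Omega = \{x+iy \,;\ 0 < x < \pi, \ y > h(x)\}
\]
such that:

1) $F$ extends to a homeomorphism of $\overline\D$ onto $\overline\Omega \cup \{\infty\}$, and $F^{-1}(\R) = K$;

2) for any $n$ compact intervals $J_i \subseteq [0,\pi]$ with disjoint non-empty interiors,
\[
\sum_{i=1}^n \frac{|J_i|}{\max_{J_i} h} \lesssim \Gamma_n .
\]
\end{lemma}

We use $h$ to subdivide $[0,\pi]$. The vertices of the binary tree are the finite words $v$ in the letters $0$ and $1$. We write $|v|$ for the length of $v$, and $u \preceq v$ if $u$ is an initial segment of $v$. Let $G_\emptyset = [0,\pi]$. Given $G_v$, let $J_v$ be its closed middle third, and choose $x_v \in J_v$ with
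\[
h(x_v) = h_v := \max\nolimits_{J_v} h > 0 .
\]
The point $x_v$ cuts $G_v$ into two closed intervals, $G_{v0}$ on the left and $G_{v1}$ on the right. The length $l_v = |G_v|$ is multiplied by a factor in $[1/3,2/3]$ when we pass to a child. The second lemma says at what height each cut should be made.

\begin{lemma} \label{heights}
There are positive numbers $t_v$ and $w_v$, and a constant $c > 0$, such that:

1) $t_v < h_v$, and $\max_{|v| = n} t_v \to 0$ as $n \to \infty$;

2) if $v$ is a child of $u$, then $1/16 \le w_v/w_u \le 16$ and $t_u - t_v \ge c \, l_v/w_v$;

3) $w_v \le b_0$, and $\#\{v \,;\ w_v > b_k\} \lesssim 2^k$.
\end{lemma}

We postpone the proofs of both lemmas.
\medskip

\noindent{\bf Proof of Proposition~\ref{qc}.} Consider the slit half-strip
\[
\Sigma = \big([0,\pi] \times (0,\infty)\big) \setminus \bigcup_v \big(\{x_v\} \times (0,t_v]\big).
\]
It contains $\overline\Omega \cap \HH$, because $t_v < h(x_v)$. It is covered, in a locally finite way, by $\Pi_\emptyset = [0,\pi] \times [t_\emptyset,\infty)$ and the rectangles $\Pi_v = G_v \times [t_v,t_u]$, where $u$ is the parent of $v$. Two of these pieces meet in $\Sigma$ only if they are parent and child, and then along the top side of the child. We define a map $g \colon \Sigma \to \HH$ piece by piece.

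Put $s_\emptyset = 0$, $s_{v0} = s_v - 3^{-|v|}$, $s_{v1} = s_v + 3^{-|v|}$, and $z_v = s_v + i \, 3^{-|v|}$. Distinct words of length $n$ satisfy $|s_v - s_{v'}| \ge 6 \cdot 3^{-n}$, so the $z_v$ are hyperbolically separated in $\HH$. Let $S_v$ be the horizontal segment with centre $z_v$ and length $3^{-|v|} w_v/(2b_0)$. Let $T_v$ be the increasing affine map of $G_v$ onto $S_v$.
\smallskip

Let $v$ be a child of $u$, and $n = |v|$. Write the points of $\Pi_v$ as $x_u + l_v\xi + i(t_v + l_v\eta)$. Here $\xi$ runs over $[-1,0]$ or $[0,1]$, and
\[
0 \le \eta \le L := (t_u - t_v)/l_v, \qquad \text{with } L \ge c/w_v \ge c/b_0 .
\]
The numbers $W_0 = 3^n|S_v|$ and $W_1 = 3^n|T_u(G_v)|$ are comparable to $w_v$ and at most $1$. Set
\[
W(\eta) = \Big( W_0 + (W_1 - W_0)\frac{\eta}{L} \Big) \max\Big( \e^{-\eta}, \ \e^{\eta - L}, \ \frac{c}{w_v L} \Big).
\]
Then $W(0) = W_0$, $W(L) = W_1$ and $W \le \max(W_0,W_1)$. Uniformly in $v$, we also have $|W'| \lesssim W$ and $\int_0^L W \approx 1$. With $p = T_v(x_u)$ and $p' = T_u(x_u)$, we define on $\Pi_v$:
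\begin{equation} \label{piece}
g = p + (p'-p) \, \frac{\int_0^\eta W}{\int_0^L W} + 3^{-n} \xi \, W(\eta).
\end{equation}
This map is injective. It agrees with $T_v$ on the bottom side and with $T_u$ on the top side. Moreover, the quotient
\[
\frac{\partial_\eta g}{\partial_\xi g} = \frac{3^n(p'-p)}{\int_0^L W} + \xi \, \frac{W'}{W}
\]
is bounded, and its imaginary part is $2/\int_0^L W \approx 1$. So $g$ preserves orientation, and its dilatation is bounded independently of $v$.

On $\Pi_\emptyset$, we put $\xi = x/\pi - 1/2$, $\eta = (y - t_\emptyset)/\pi$, and
\[
g = |S_\emptyset| \, \xi \, \e^{-\eta} + i \, (2 - \e^{-\eta}).
\]
This is a quasiconformal map into the triangle with base $S_\emptyset$ and vertex $g(\infty) = 2i$.

The definitions agree where the pieces meet, so $g$ is continuous on $\Sigma$. Let us check that it is injective. For $|v| = n \ge 1$, the set $P_v = g(\Pi_v)$, with $g$ given by \eqref{piece}, lies in the box
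\[
3^{-n} \le \Im z \le 3^{1-n}, \qquad |\Re z - s_u| \le 2 \cdot 3^{1-n}.
\]
It meets the horizontal sides of this box in $S_v$ and $T_u(G_v)$. The boxes of different parents $u$ of the same length are disjoint. Two siblings $P_{u0}$ and $P_{u1}$ lie on either side of their edges $\xi = 0$, which are segments diverging from $p'$. They therefore meet only at $p'$, and this point comes from the tip $x_u + it_u$ of a slit, which is not in $\Sigma$. Hence $g$ is injective on $\Sigma$. It is locally Lipschitz with bounded dilatation, so it is quasiconformal on $\Omega$.

Now let $x \in \overline\Omega \cap \R$, so that $h(x) = 0$. Then $x$ is none of the $x_v$. For each $n$, it lies in a single $G_v$ with $|v| = n$, and $G_v \times [0,t_v)$ is a neighbourhood of $x$ in the closed half-strip. On the part of $\Sigma$ in this neighbourhood, $g$ stays within $O(3^{-n})$ of $s_v$. So $g$ extends continuously by $g(x) = \lim s_v \in \R$. Distinct points $x$ give distinct branches of the tree, and hence distinct limits.

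Thus $g \circ F$ is a continuous injection of $\overline\D$ into $\overline\HH$, and it is real exactly on $K$. Each $P_v$ lies within bounded hyperbolic distance of $z_v$. Its Euclidean area is $O(9^{-|v|}w_v)$, so its hyperbolic area is $O(w_v)$. We obtain $\Theta$ by composing $g \circ F$ with a M\"obius map of $\HH$ onto $\D$. The counting estimate is item 3) of Lemma~\ref{heights}. \qed

The square roots in the next proof are borrowed from B.~Muckenhoupt's proof of the weighted Hardy inequality \cite{Muc}.
\medskip

\noindent{\bf Proof of Lemma~\ref{heights}.} We start with two estimates for a family ${\cal F}$ of vertices:
\begin{align}
\#{\cal F} &\le 3 \int_0^\pi \sup_{v \in {\cal F}} \frac{\ind_{G_v}}{l_v} \, dx , \label{count} \\
\int_0^\pi \max_{v \in {\cal F}} \frac{\ind_{G_v}}{h_v} \, dx &\lesssim \Gamma_n \qquad \text{if } \#{\cal F} \le n . \label{mass}
\end{align}
For \eqref{count}, write $\#{\cal F} = \int \sum_{v \in \cal F} \ind_{G_v}/l_v$. For almost every $x$, the intervals $G_v$ containing $x$ form a chain whose successive lengths have ratio at most $2/3$. So the sum is at most three times the supremum.

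For \eqref{mass}, the endpoints of the $J_v$, $v \in {\cal F}$, cut their union into at most $2n$ intervals $J$. Inside each of them, $\max_{\cal F} \ind_{J_v}/h_v \le 1/\max_J h$. By Lemma~\ref{comb}, $\int \max_{\cal F} \ind_{J_v}/h_v \lesssim \Gamma_{2n} \le 2\Gamma_n$. Tripling each interval of a finite family at most triples the measure of the union. Applying this to the level sets, we can replace $J_v$ by $G_v$.
\smallskip

By \eqref{count}, \eqref{mass} and \eqref{data}, if $2^k$ vertices satisfy $l_v/h_v > s$, then $2^k \lesssim 1/(sR_k)$. So, for a large constant $C_1$, the family
\[
{\cal F}_k = \{v \,;\ l_v/h_v > C_1/(2^kR_k)\}
\]
has fewer than $2^k$ elements, for every $k \ge 0$. By \eqref{data}, these families increase from ${\cal F}_0 = \emptyset$ and exhaust the tree. Let $j(v)$ be the largest $j$ with $v \notin {\cal F}_j$. Put
\[
\rho_k = 2^k\sqrt{R_k}, \qquad p_v = C_1 h_v \big/ \sqrt{R_{j(v)}} .
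\]
Then $\sqrt2 \le \rho_{k+1}/\rho_k \le 2$, and
\begin{equation} \label{rank}
\#\{v \,;\ j(v) \le k\} < 2^{k+1}, \qquad l_v \, \rho_{j(u)} \le p_u \quad \text{for } u \preceq v .
\end{equation}
For $u \preceq v$, let $m_u(v)$ be the largest $m$ with $l_v\rho_m \le p_u$. By \eqref{rank}, $m_u(v) \ge j(u)$. We define
\[
k(v) = \min_{u \preceq v} m_u(v), \qquad t_v = \frac{1}{8C_1} \, \sup \sum_{i \ge 0} \frac{l_{v_i}}{b_{k(v_i)}} \, ,
\]
the supremum being over all infinite descending paths $v = v_0, v_1, v_2, \ldots$
\smallskip

We prove 1). Fix $u \preceq v$ and a descending path from $v$. Along it, $m_u$ is non-decreasing. It takes each value at most twice, because $(2/3)^2 < 1/2$. If $m = m_u(v_i)$, then $k(v_i) \le m$, so
\[
\frac{l_{v_i}}{b_{k(v_i)}} \le \frac{p_u}{\rho_m b_m} = p_u \, \frac{R_m - R_{m+1}}{\sqrt{R_m}} \le 2p_u \big( \sqrt{R_m} - \sqrt{R_{m+1}} \, \big).
\]
Summing, we get $t_v \le p_u \sqrt{R_{m_u(v)}}/(2C_1)$. The choice $u = v$ gives $t_v \le h_v/2$. The choice $u = \emptyset$ shows that $t_v \to 0$ uniformly as $|v| \to \infty$.
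\smallskip

Next we show that
\begin{equation} \label{few}
\#\{v \,;\ k(v) \le k\} \lesssim 2^k .
\end{equation}
Let $f_j = \max \{\ind_{G_u}/h_u \,;\ j(u) \le j\}$, with $\max \emptyset = 0$. These functions increase with $j$, and $\int f_j \lesssim 1/R_j$ by \eqref{mass} and \eqref{rank}. If $k(v) \le k$, there is $u \preceq v$ with $j(u) \le m_u(v) \le k$. Then $l_v\rho_{k+1} > p_u$, whence
\[
\frac{\ind_{G_v}}{l_v} \le \frac{\rho_{k+1}}{C_1} \, \sqrt{R_{j(u)}} \, \frac{\ind_{G_u}}{h_u} \le \frac{\rho_{k+1}}{C_1} \, \max_{j \le k} \sqrt{R_j} \, f_j .
\]
Group the indices $j \le k$ according to the integer $i \ge 0$ for which $4^iR_k \le R_j < 4^{i+1}R_k$. In each group, bound $f_j$ by the function of largest index. We obtain
\[
\int_0^\pi \max_{j \le k} \sqrt{R_j} \, f_j \, dx \lesssim \sum_{i \ge 0} \frac{2^{i+1}\sqrt{R_k}}{4^iR_k} = \frac{4}{\sqrt{R_k}} \, .
\]
Since $\rho_{k+1}/\sqrt{R_k} \le 2^{k+1}$, \eqref{few} follows from \eqref{count}.
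\smallskip

It remains to make the labels vary slowly. Let ${\rm dist}$ be the distance in the tree, and
\[
k'(v) = \min_u \big[ k(u) + 2 \, {\rm dist}(u,v) \big], \qquad w_v = b_{k'(v)} ,
\]
the minimum being over all vertices. Then $k' \le k$, and $k'$ changes by at most $2$ along an edge. So, if $v$ is a child of $u$, we have $1/16 \le w_v/w_u \le 16$ and
\[
t_u - t_v \ge \frac{l_u}{8C_1 b_{k(u)}} \ge \frac{l_u}{8C_1 w_u} \ge \frac{l_v}{128 \, C_1 w_v} \, .
\]
This is 2). Finally, at most $3^i$ vertices lie at distance $i$ from a given one. By \eqref{few}, $\#\{v \,;\ k'(v) \le k\} \lesssim \sum_{i \ge 0} 3^i \, 2^{k-2i} \lesssim 2^k$, which gives 3). \qed

For Lemma~\ref{comb}, one would like to use the equilibrium potential of $K$, but it is discontinuous at irregular points. We use the following substitute.

\begin{lemma} \label{measure}
Let $E \subseteq (0,1)$ be compact, with $\capa E > 0$. There are a finite measure $\sigma \ge dx$ on $[0,1]$, a positive measure $\nu$ on $E$, a probability measure $\mu$ on $[0,1]$ and a constant $\gamma$ such that:

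1) $Y = \gamma - U^\mu$ is continuous and non-negative on $\C$, and vanishes exactly on $E$;

2) $\mu = \nu + Y\sigma$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{comb}.} By \eqref{vanishing}, $K$ contains no arc. Take a M\"obius map $M \colon \HH \to \D$ with $E = M^{-1}(K) \subseteq (0,1)$. By (C2), $c_E(I) \approx c_K(M(I))$ for all intervals $I \subseteq [-4,5]$. So we may work in $\HH$. Apply Lemma~\ref{measure}. The measure $\mu$ has no atom, since its potential is finite. Its support is $[0,1]$, since $E$ is nowhere dense. Set
\[
F(z) = X(z) + iY(z), \qquad X(z) = \pi - \int \arg(z-t) \, d\mu(t) \in [0,\pi].
\]
This function is analytic in $\HH$, continuous on $\overline\HH$, and tends to $\infty$ at $\infty$.

For real $x$, we have $X(x) = \pi\mu((-\infty,x])$. So $X$ is a homeomorphism of $[0,1]$ onto $[0,\pi]$, and we put $h = Y \circ X^{-1}$. On each of the half-lines $x \le 0$ and $x \ge 1$, $X$ is constant and $Y$ is strictly monotone. Hence $F$ maps $\R \cup \{\infty\}$ homeomorphically onto $\partial\Omega \cup \{\infty\}$. The argument principle, applied to $1/(F+1)$, shows that $F$ maps $\HH$ conformally onto $\Omega$. This gives 1).
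\smallskip

For 2), it is enough to prove that, for every compact interval $I \subseteq [0,1]$,
\begin{equation} \label{local}
\mu(I) \lesssim \big[ c_E(I) + \sigma(I) \big] \max\nolimits_I Y .
\end{equation}
Indeed, $|X(I)| = \pi\mu(I)$, and $\sigma([0,1]) \lesssim \Gamma_1 \le \Gamma_n$.

Let $I \subseteq \R$ have centre $x_0$ and length $\ell$. Put $Y_I = Y(x_0 + i\ell)$ and $B = D(x_0,4\ell)$. The function $Y(x+iy)$ is even in $y$ and increases with $|y|$. So Harnack's inequality in $\HH$ gives $Y \lesssim Y_I$ on $\overline B$. The Riesz decomposition in $B$ reads
\[
Y = H - G, \qquad G(z) = \int_B g_B(z,t) \, d\mu(t),
\]
where $H$ is the Poisson integral of $Y|_{\partial B}$ and $g_B$ is the Green function of $B$. Thus $0 \le G \le H \lesssim Y_I$. For $x,t \in I$, we have $g_B(x,t) \ge \log(\e\ell/|x-t|)$. By (C3), $\nu(I) \lesssim c_E(I) \, Y_I$, and therefore
\begin{equation} \label{local2}
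\mu(I) \lesssim \big[ c_E(I) + \sigma(I) \big] \, Y_I .
\end{equation}

Since $H(x_0 + i\ell) \ge Y_I$, Harnack's inequality in $B$ gives $H \ge c_1Y_I$ on $I$, with an absolute constant $c_1 > 0$. Since $g_B(x,t) \le \log(8\ell/|x-t|)$, the mean value of $G$ on $I$ is $O(\mu(8I))$, where $8I = \overline B \cap \R$. Now apply \eqref{local2} to $8I$, and use $Y_{8I} \approx Y_I$, \eqref{vanishing} and the absolute continuity of $\sigma$ (see its construction below). We find $\delta > 0$ such that this mean value is at most $c_1Y_I/2$ whenever $I \subseteq [0,1]$ and $\ell \le \delta$. For these intervals, $\max_I Y \ge c_1Y_I/2$, and \eqref{local} follows from \eqref{local2}. For $\ell \ge \delta$, both $\sigma(I)$ and $\max_I Y$ are bounded below, and \eqref{local} is trivial. \qed

\noindent{\bf Proof of Lemma~\ref{measure}.} Write the set $Z$ of Kellogg's theorem as an increasing union of compact sets $Z_m$. For each $m$, there is a positive measure $\sigma_m$ with bounded density, supported in $[0,1]$ within distance $1/m$ of $E$, such that
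\[
\sigma_m([0,1]) \le 2^{-m}, \qquad U^{\sigma_m} \le 1 \text{ on } \C, \qquad U^{\sigma_m} = 1 \text{ on } Z_m .
\]
Indeed, if $Z_m = \emptyset$, take $\sigma_m = 0$. Otherwise, take the equilibrium measure of $Z_m + [-\eps,\eps]$, divide it by its energy, and convolve it with the uniform probability on $[-\eps,\eps]$. By Frostman's theorem, this works for small $\eps$. We put $\sigma = dx|_{[0,1]} + \sum_m \sigma_m$. This measure is absolutely continuous, and its density is locally bounded off $E$.
\smallskip

Consider the pairs $(\nu,f)$, where $\nu$ is a positive measure on $E$, $0 \le f \in L^2(\sigma)$, and $\mu = \nu + f\sigma$ has mass $1$. We minimize
\[
{\cal E}(\nu + f\sigma) + \int f^2 \, d\sigma .
\]
The infimum $\gamma$ is finite. It is attained, by weak compactness and lower semicontinuity; let $(\nu,f)$ be a minimizer. Moving from it towards any other pair $(\nu',f')$ on which the functional is finite, we get
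\[
\int U^\mu \, d\nu' + \int (U^\mu + f) \, f' \, d\sigma \ge \gamma .
\]
Hence $U^\mu + f \ge \gamma$ $\sigma$-almost everywhere, and the $F_\sigma$ set $\{x \in E \,;\ U^\mu(x) < \gamma\}$ has zero capacity. Equality holds above for $(\nu',f') = (\nu,f)$. So $U^\mu = \gamma$ $\nu$-almost everywhere, and $U^\mu + f = \gamma$ $f\sigma$-almost everywhere. In particular, $U^\mu \le \gamma$ $\mu$-almost everywhere. This inequality extends to the support of $\mu$ by lower semicontinuity, and to $\C$ by the maximum principle.

Thus $Y = \gamma - U^\mu$ is non-negative and subharmonic. Considering separately the sets $\{f > 0\}$ and $\{f = 0\}$, we see that $f = Y$ $\sigma$-almost everywhere. This is 2).
\smallskip

By Kellogg's theorem, $Y = 0$ on $E \setminus Z$. Let $x \in Z$. For large $m$, $\omega_m = \kappa(x,\cdot) \, \sigma_m$ is a probability measure. Since the mass of $\sigma_m$ tends to $0$, $\omega_m$ converges weakly to the Dirac mass at $x$. Moreover $\sum_m \int Y d\omega_m \le U^\mu(x) < \infty$, so
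\begin{equation} \label{limit}
\int U^\mu \, d\omega_m \longrightarrow \gamma .
\end{equation}
For $s,t \in [0,1]$, we have $\min\big(\kappa(t,s),\kappa(x,s)\big) \le \kappa(x,t) + \log 2 \le 2\kappa(x,t)$. Therefore
\[
U^{\omega_m}(t) \le 2\kappa(x,t) \big[ U^{\sigma_m}(t) + U^{\sigma_m}(x) \big] \le 4\kappa(x,t).
\]
Write $\mu = \mu' + \mu''$, where $\mu'$ is the restriction of $\mu$ to $(x-r,x+r)$. The potential $U^{\mu''}$ is bounded on $[0,1]$ and continuous at $x$. By \eqref{limit} and Fubini's theorem, $\gamma \le 4U^{\mu'}(x) + U^{\mu''}(x)$. Letting $r \to 0$, we get $\gamma \le U^\mu(x)$, that is, $Y(x) = 0$.

So $Y$ vanishes on $E$. Being non-negative and upper semicontinuous, it is continuous at each point of $E$. It is continuous elsewhere, because $\mu$ has a locally bounded density off $E$.
\smallskip

Finally, $Y > 0$ on $\C \setminus [0,1]$, by the minimum principle. Suppose that $Y(x) = 0$ for some $x \in [0,1] \setminus E$. By 2), the density of $\mu$ tends to $0$ at $x$. Hence
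\[
\partial_y Y(x+iy) = \int \frac{y}{(x-t)^2 + y^2} \, d\mu(t) \longrightarrow 0 \qquad \text{as } y \to 0^+,
\]
and $Y(x+iy) = o(y)$. This contradicts Harnack's inequality $Y(x+iy) \ge y \, Y(x+i)$, valid for $0 < y < 1$. The proof of Lemma~\ref{measure} is complete, and with it those of Theorems~\ref{construction} and \ref{main}. \qed

\end{document}
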